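\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\CRT}{\textit{CRT}}
\newcommand{\K}{K^{\scriptscriptstyle CRT}}
\newcommand{\ot}{\otimes_{\scriptscriptstyle CRT}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{United $K$-Theory, Flat Dimension, \\ and a Short Proof of the K\"unneth Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Boersema's K\"unneth formula for the united $K$-theory of a tensor product $A\otimes B$ of real C*-algebras, where the complexification of $A$ is in the bootstrap category and $B$ is arbitrary. The proof does not use Bousfield's structure theory of \CRT-modules. In its place we show by an elementary d\'evissage that united $K$-theory has flat dimension at most one. Naturality and the failure of splitting are included.
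\end{abstract}

\section*{Introduction}

Schochet \cite{Sch}, adapting an argument of Atiyah \cite{Ati1}, computed the $K$-theory of a tensor product of complex C*-algebras by a short exact sequence, provided that one factor is in the bootstrap category $\mathcal N$. This is the class of separable nuclear algebras generated from those of type I by inductive limits, stable isomorphism, crossed products by $\Z$ and $\R$, and the two out of three rule for extensions. The same formula is false for real $K$-theory. Boersema \cite{Boe1} repaired it by passing to Bousfield's united $K$-theory $\K$, which records real, complex, and self-conjugate $K$-theory together with the operations between them. Our purpose is to give a simpler proof of his result.

\vspace{.3cm}
\noindent{\bfseries Main Theorem} (Boersema).
{\it If $A$ and $B$ are real C*-algebras and $\C\otimes A\in\mathcal N$, there is a natural short exact sequence of \CRT-modules
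$$0\to \K(A)\ot\K(B)\xrightarrow{\alpha}\K(A\otimes B)\xrightarrow{\delta}\Tor_1(\K(A),\K(B))\to0,$$
where $\alpha$ is the external product and $\delta$ has degree $-1$. It need not split, even as a sequence of abelian groups.}
\vspace{.3cm}

The proof in \cite{Boe1} rests on two theorems of Bousfield \cite[3.2, 3.4]{Bou}: an acyclic \CRT-module has projective dimension at most one, and it is free if its complex part is a free abelian group. As far as we know, later methods have not removed this dependence. Homological algebra in the Kasparov category \cite{MN2} makes geometric resolutions easy to construct, but it does not bound their length. The spectrum-level K\"unneth formula of Aretz and Stehouwer \cite{AS} expresses $K(A\otimes B)$ as a tensor product of $KO$-module spectra, and such a bound is again needed to extract a short exact sequence from it.

We observe that a bound on the \emph{flat} dimension is enough, and that this bound is easy. Put $M=\K(A)$. The two exact triangles relating $\R$ to $\C$ and to the self-conjugate algebra $T$ show that $\Tor_i(M,N)=0$ for $i\geq1$ whenever the complex part of $N$ is zero. So $\Tor_2(M,N)$ is insensitive to everything but the complex part of $N$. That part is a group with an involution and can be filtered by cyclic groups. For each cyclic group we write down one module with a free resolution of length at most one, and conclude that $\Tor_2(M,-)=0$.

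We use no result of \cite{Boe1} or \cite{Bou}; the standard facts which we do use are listed in Section~\ref{background}. In particular we prove that $\K(A)$ is a \CRT-module and that $\alpha$ exists. We need neither the tables of operations for $\C$ and $T$, nor resolutions made of $*$-homomorphisms, nor the acyclicity of algebraic tensor products.

Several ideas are borrowed. The scheme of resolving $B$ is that of \cite{Ati1,Sch,Boe1}, in the form given to it in \cite{MN2}. Testing $\Tor$ against modules that are resolved by exact triangles is a technique from filtrated $K$-theory \cite{MN3,Ben}, developed in general in \cite{DSS}. The passage from $\C\otimes A$ to $A$ through $\eta^3=0$ is the descent argument of \cite{Kar2,Schick}. Smaller debts are noted where they occur.

The paper is arranged as follows. Section~\ref{united} sets up united $K$-theory and its products, and Section~\ref{free} treats free modules. Section~\ref{flat} contains the d\'evissage, which is the new step; a reader who knows united $K$-theory can begin there. The exact sequence is obtained in Section~\ref{kunneth}, and Section~\ref{example} shows that it need not split.

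\section{United $K$-Theory}\label{united}

This section makes sense of the terms in the Main Theorem. We describe the operations in Section~\ref{background}, derive two exact triangles in Section~\ref{triangles}, and verify the algebraic identities in Section~\ref{modules}.

\subsection{Real, Complex, and Self-Conjugate $K$-Theory}\label{background}

C*-algebras are real and tensor products are spatial. Algebras are also separable until the end of Section~\ref{kunneth}; operations and identities in $K$-theory pass to all algebras by continuity. We use the following facts.

\begin{enumerate}
\item[(F1)] \cite{Kas}, \cite[Sections 1.1 and 2]{MN1}. The Kasparov category is triangulated and has countable direct sums. Mapping cones and semisplit extensions give exact triangles, and $A\otimes-$ preserves triangles and sums. Products in $KK_*$ obey the Koszul sign rule. The groups $K_*(A)=KK_*(\R,A)$ are countable, and $K$-theory preserves direct sums and inductive limits.
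\item[(F2)] \cite{Kas,Kar1,Schr}. The algebra $S^{-1}=\{f\in C_0(\R,\C)\mid f(-x)=\overline{f(x)}\}$ is a tensor inverse of $S=C_0(\R,\R)$ up to $KK$-equivalence. The coefficient rings are
$$KO_*=\Z[\eta,\xi,\beta_O^{\pm1}]/(2\eta,\eta^3,\eta\xi,\xi^2-4\beta_O),\qquad KU_*=\Z[\beta_U^{\pm1}],$$
with $\eta,\xi,\beta_O,\beta_U$ of degrees $1,4,8,2$. The inclusion $c\colon\R\to\C$, the realification $r\colon\C\to M_2(\R)$, and the conjugation $\psi_U$ satisfy $c(\beta_O)=\beta_U^4$, $c(\xi)=2\beta_U^2$, $r(\beta_U^2)=\xi$, and $\psi_U(\beta_U)=-\beta_U$.
\item[(F3)] \cite{RS}. Every algebra of $\mathcal N$ lies in the smallest triangulated subcategory of the complex Kasparov category which contains $\C$ and is closed under countable sums. By forgetting complex structures, the same holds in the real Kasparov category.
\end{enumerate}

Let $T=\{f\in C([0,1],\C)\mid f(1)=\overline{f(0)}\}$. Let $\ve\colon\R\to T$ be the unit, $\zeta\colon T\to\C$ the evaluation at $0$, and $\psi_T$ the reversal of paths. Let $\gamma\in KK_{-1}(\C,T)$ be the class of the inclusion of $S\C=\ker\zeta$. The extension
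\begin{equation}\label{torus}
0\to S\C\xrightarrow{\gamma}T\xrightarrow{\zeta}\C\to0
\end{equation}
is the pullback of $C([0,1],\C)\to\C\oplus\C$ along $(1,\psi_U)$. It is therefore semisplit with boundary class $\pm(1-\psi_U)$. It follows that $KT_n=K_n(T)$ is $\Z,\Z_2,0,\Z$ for $n\equiv0,1,2,3\pmod4$, and that the ring homomorphism $\zeta$ is bijective in degrees divisible by $4$. Define the unit $\beta_T\in KT_4$ by $\zeta(\beta_T)=\beta_U^2$. Then $\eta_T=\gamma(\beta_U)$ generates $KT_1$ and $\omega=\beta_T\gamma(1)$ generates $KT_3$. The groups force $\eta_T^2=\eta_T\omega=\omega^2=0$. Applying $\zeta$ shows that $\psi_T(\beta_T)=\beta_T$, $\ve(\beta_O)=\beta_T^2$, and $\ve(\xi)=2\beta_T$.

\begin{defn}
The united $K$-theory of $A$ is the triple
$$\K(A)=(KO_*(A),KU_*(A),KT_*(A))=(K_*(A),K_*(\C\otimes A),K_*(T\otimes A)),$$
with the operations induced by $c,r,\ve,\zeta,\psi_U,\psi_T,\gamma$ and the class $\tau$ of Lemma~\ref{tri} below. We write $I=\K(\R)$.
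\end{defn}

Since $\R$, $\C$, and $T$ are commutative, each of the three theories has an associative and graded commutative external product. Multiplication by an element of $K_*(X)$, where $X=\R,\C,T$, is induced by a class in $KK_*(X,X)$, which we denote by the same letter.

\subsection{Exact Triangles}\label{triangles}

We handle $\C$ and $T$ together by writing
$$(X,k,u,t,\beta)=(\C,1,c,r,\beta_U)\quad\text{or}\quad(T,2,\ve,\tau,\beta_T).$$
The mapping cone argument below comes from \cite{Ati2} and \cite[Section 1.4]{Boe1}.

\begin{lemma}\label{tri}
There is a unique $\tau\in KK_1(T,\R)$ with $\tau\gamma=r$. If $\partial=t\beta^{-1}$, then up to suspensions and signs there is an exact triangle
\begin{equation}\label{wood}
\R\xrightarrow{\eta^k}\R\xrightarrow{u}X\xrightarrow{\partial}\R .
\end{equation}
Moreover $\tau(1)=\eta$ and $\ve(\eta)=\eta_T$.
\end{lemma}

\begin{proof}
The algebra $X$ consists of the complex functions on the unit sphere of $\R^k$ with $f(-x)=\overline{f(x)}$. In polar coordinates, the mapping cone of $u$ consists of the functions in $C_0(\R^k,\C)$ with the same symmetry, so it is $(S^{-1})^{\otimes k}$. We get a triangle of the form \eqref{wood}, with some third map $\partial'$ of degree $-k-1$. Its first map lies in $KO_k=\Z_2$ and is nonzero because $K_k(X)=0$. So it is $\eta^k$.

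For $k=1$, the exact sequence $KO_3\to KK_1(\C,\R)\to KO_1\xrightarrow{\eta}KO_2$ gives $KK_1(\C,\R)=0$. Also $r(1-\psi_U)=0$, as $r$ and $r\psi_U$ are unitarily equivalent. Applying $KK_*(-,\R)$ to \eqref{torus} now gives the existence and uniqueness of $\tau$.

Since $KO_{-k-1}=0$, the class $t\beta^{-1}$ is an integer multiple of $\partial'$. The image of $\partial'$ in $KO_0$ is $\ker\eta^k=2\Z$, and $t\beta^{-1}$ takes the value $r(1)=2$ on $\beta_U$ or $\omega$ respectively. Hence $t\beta^{-1}=\pm\partial'$. Finally, $\eta$ is killed by $\eta^2$ and is not a multiple of $\eta^2$. By exactness for $k=2$, both $\tau(1)=\partial(\beta_T)$ and $\ve(\eta)$ are nonzero.
\end{proof}

In \cite{Boe1}, $\tau$ is defined as the difference of two homomorphisms whose restrictions to $S\C$ represent $r$ and $0$. By uniqueness it is the same as ours.

\subsection{\CRT-Modules and Pairings}\label{modules}

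The following definitions are Bousfield's, as stated in \cite{Boe1}.

\begin{defn}
A \CRT-module $M=(M^O,M^U,M^T)$ is a triple of graded modules over $KO_*$, $KU_*$, $KT_*$. It has $KO_*$-linear operations $c,r,\ve,\zeta,\psi_U,\psi_T,\gamma,\tau$, with sources, targets, and degrees as above, subject to
\begin{equation}\tag{A}
\begin{gathered}
rc=2,\quad cr=1+\psi_U,\quad c=\zeta\ve,\quad r=\tau\gamma,\quad\psi_U^2=1,\quad\psi_T^2=1,\quad\psi_T\ve=\ve,\\
\zeta\gamma=0,\quad\psi_U\zeta=\zeta,\quad\gamma\psi_U=\gamma,\\
\tau\psi_T=-\tau,\quad\ve r\zeta=1+\psi_T,\quad\gamma c\tau=1-\psi_T,
\end{gathered}
\end{equation}
\begin{equation}\tag{B}
\begin{gathered}
\psi_U\beta_U=-\beta_U\psi_U,\quad\psi_T\beta_T=\beta_T\psi_T,\quad\zeta\beta_T=\beta_U^2\zeta,\\
\ve\beta_O=\beta_T^2\ve,\quad\ve\xi=2\beta_T\ve,\\
\gamma\beta_U^2=\beta_T\gamma,\quad\gamma\beta_U\zeta=\eta_T,\quad\beta_T\gamma\zeta=\omega,\quad r\beta_U^2c=\xi,\\
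\tau\beta_T^2=\beta_O\tau,\quad2\tau\beta_T=\xi\tau,\quad\tau\ve=\eta,\quad\tau\beta_T\ve=0,\\
\beta_T\ve\tau=\ve\tau\beta_T+\eta_T\beta_T.
\end{gathered}
\end{equation}
\end{defn}

These relations express all operations and scalars in terms of $\ve,\zeta,\gamma,\tau$ and the periodicity operators $\beta_O^{\pm1},\beta_U^{\pm1},\beta_T^{\pm1}$. A triple of graded subgroups which is stable under these is thus a submodule.

\begin{defn}
A pairing $(M,N)\to P$ consists of a product in each of the three parts, graded bilinear over the corresponding coefficient ring, such that
\begin{align}
&\theta(mn)=\theta m\cdot\theta n\quad\text{for }\theta=\ve,\zeta,\psi_U,\psi_T,\tag{P1}\\
&\gamma(m\cdot\zeta n)=\gamma m\cdot n,\qquad\gamma(\zeta m\cdot n)=(-1)^{|m|}m\cdot\gamma n,\tag{P2}\\
&\tau(m\cdot\ve n)=\tau m\cdot n,\qquad\tau(\ve m\cdot n)=(-1)^{|m|}m\cdot\tau n,\tag{P3}\\
&\ve\tau(mn)=\ve\tau m\cdot n+(-1)^{|m|}m\cdot\ve\tau n+\eta_Tmn.\tag{P4}
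\end{align}
\end{defn}

The identities for $c$ and $r$ analogous to (P1) and (P3) follow from these.

\begin{prop}\label{crt}
$\K(A)$ is a \CRT-module, and the external products form a pairing $(\K(A),\K(B))\to\K(A\otimes B)$.
\end{prop}

\begin{proof}
(P1) holds because each $\theta$ is an algebra homomorphism. The first half of (P3) holds because $m\cdot\ve n$ is the exterior product $m\times n$. For the first half of (P2), use as in \cite{Boe1} the homotopy of homomorphisms $S\C\otimes T\to T$ which sends $f\otimes g$ to $x\mapsto f(x)g(sx)$, for $0\le s\le1$. The second halves follow by graded commutativity.

In the first line of (A), $r=\tau\gamma$ is our definition, and the rest are identities of homomorphisms up to unitary equivalence. The second line comes from \eqref{torus}. Reversal acts as $-1$ on $S$, so $\psi_T\gamma=-\gamma$. The uniqueness of $\tau$ then gives $\tau\psi_T=-\tau$.

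The harder identities can be tested on coefficients, an idea taken from \cite{Boe2}. We need only this case:
\begin{equation}\label{test}
\text{if $f\in KK_{4j}(T,T)$ and $f(1)=f(\omega)=0$, then $f=0$.}
\end{equation}
Indeed $f\ve=0$, so $f=y\circ\partial$ for some $y\in KT_{4j+3}\cong\Z$, and $2y=f(\omega)=0$.

Now $\psi_T(\omega)=-\omega$, and $\tau(\omega)=r(\beta_U^2)=\xi$ by (P2). So $\ve r\zeta$ and $1+\psi_T$ both send $(1,\omega)$ to $(2,0)$, while $\gamma c\tau$ and $1-\psi_T$ both send it to $(0,2\omega)$. This completes (A).

Let $\phi\colon T\otimes T\to T$ be the multiplication. The difference of the two sides of (P4) is induced by
$$D=\ve\tau\phi-\phi(\ve\tau\otimes1)-\phi(1\otimes\ve\tau)-\eta\phi\in KK_1(T\otimes T,T).$$
We have $D(\ve\otimes1)=\ve\tau-\eta-\ve\tau-\eta=0$. Hence $D=D'(\partial\otimes1)$ with $D'\in KK_4(T,T)$, and $D(\omega\times z)=2D'(z)$. Since $\eta_T\omega=\omega^2=0$ and $\ve\tau(\omega)$ has even degree, $D(\omega\times1)=D(\omega\times\omega)=0$. The groups $KT_4$ and $KT_7$ are torsion free, so $D'=0$ by \eqref{test}.

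Finally, the relations (B) are instances of the pairing identities in which $m$ is a scalar. The first two lines come from (P1), the next two from (P2) and (P3), and the last from (P4). Here we use $\tau(\beta_T)\in KO_5=0$.
\end{proof}

The last step can be reversed.

\begin{lemma}\label{scalar}
For any \CRT-module $N$, scalar multiplication $(I,N)\to N$ is a pairing.
\end{lemma}

\begin{proof}
By $KO_*$-linearity we may take $m$ to be $1\in KO_0$, a power of $\beta_U$, or one of $1,\beta_T,\gamma(1),\omega$ in $KT_*$. Note that $\gamma(1)$ acts as $\gamma\zeta$. Then (P1)--(P3) reduce to the first four lines of (B) and to $rc=2$, $\zeta\gamma=0$, $\psi_T\gamma=-\gamma$, $\zeta\psi_T=\zeta$, all of which follow from (A). For $m=1$, (P4) says that $2\eta_T=0$. For $m=\beta_T$ it is the last line of (B), and for $m=\gamma(1)$ it is $\ve r\zeta+\gamma c\tau=2$. These last two cases combine to give the case $m=\omega$.
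\end{proof}

\section{Tensor Products and Free \CRT-Modules}\label{free}

The tensor product $M\ot N$ is the target of the universal pairing, constructed from the products $mn$ by generators and relations. Proposition~\ref{crt} gives a homomorphism
$$\alpha(A,B)\colon\K(A)\ot\K(B)\to\K(A\otimes B),$$
natural for $KK_0$-classes. The pairing identities are preserved by the twist $mn\mapsto(-1)^{|m||n|}nm$, so $\ot$ and $\alpha$ are symmetric. The identities are also additive in $n$ and do not involve $|n|$, and colimits of modules are formed part by part. Hence $M\ot-$ preserves colimits and degree shifts. Its left derived functors $\Tor_i(M,-)$ preserve direct sums and filtered colimits. We call $M$ flat if $M\ot-$ is exact.

Call a C*-algebra \emph{elementary} if it is a countable direct sum of suspensions of $\R$, $\C$, and $T$. This section is devoted to the following proposition.

\begin{prop}\label{cells}
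Let $F$ be elementary.
\begin{enumerate}
\item[{\rm(1)}] $\K(F)$ is free, and every countably generated free module has this form.
\item[{\rm(2)}] $KK_0(F,B)\to\Hom(\K(F),\K(B))$ is bijective for all $B$.
\item[{\rm(3)}] $\alpha(A,F)$ is an isomorphism for all $A$.
\item[{\rm(4)}] Every free \CRT-module is flat.
\end{enumerate}
\end{prop}

For $X=\R,\C,T$, let $P_X$ be the free module on one homogeneous generator $b$ in the real, complex, or self-conjugate part respectively. Given a pairing $(M,P_X)\to P$, consider the elements of $P$ in row $X$ of Table~\ref{forms}. There $m$ and $m'$ range over the part of $M$ for which the products are defined. These expressions are due to Bousfield (see \cite[Section 3.1]{Boe1}). We check algebraically only that they span; their independence comes from $K$-theory.

\begin{table}[h]
\caption{Normal forms}\label{forms}
$$\begin{array}{|c|c|c|c|}
\hline
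X&\text{real part}&\text{complex part}&\text{self-conjugate part}\\
\hline\hline
\R&mb&m\cdot cb&m\cdot\ve b\\
\C&r(mb)&mb+m'\cdot crb&\gamma(mb)+\ve r(m'b)\\
T&\tau(mb)&m\cdot\zeta b+m'\cdot c\tau b&mb+m'\cdot\ve\tau b\\
\hline
\end{array}$$
\end{table}

\begin{lemma}\label{span}
Every element of $M\ot P_X$ has the form given in row $X$. So does every element of $P_X$, with $m$ and $m'$ scalars.
\end{lemma}

\begin{proof}
We first show that, for any pairing, the elements in row $X$ form a submodule $Q$. Stability under periodicity follows from bilinearity, $KO_*$-linearity, and the relations $\beta_T\gamma=\gamma\beta_U^2$ and $\beta_T\ve r=\ve r\beta_U^2$. The latter follows from the last line of (B), since $\eta_T\gamma=0$. It remains to apply $\ve,\zeta,\gamma,\tau$. For $X=\R$, use (P1)--(P3). For $X=\C$, use $\zeta\gamma=0$, $\tau\gamma=r$, $\tau\ve r=\tau\eta_T\gamma=0$, and
$$\zeta\ve r(mb)=(m-\psi_Um)b+\psi_Um\cdot crb,\qquad\gamma(m\cdot crb)=\gamma(crm\cdot b).$$
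For $X=T$, use (P4) for $\ve$, (P1) for $\zeta$, and (P2) for $\gamma$. For $\tau$, (P3) gives $\tau(m\cdot\ve\tau b)=\tau m\cdot\tau b=\pm\tau(\ve\tau m\cdot b)$.

For the pairing $(I,P_X)\to P_X$ of Lemma~\ref{scalar}, $Q$ contains $b$. This proves the second assertion. For the first, we must show that $Q$ contains each product $my$, and we may now assume that $y\in P_X$ is a term from the table with a scalar coefficient $z$. Bilinearity settles all but four cases. Three of these are
$$m\cdot r(zb)=r(cm\cdot zb),\quad m\cdot\tau(zb)=\pm\tau(\ve m\cdot zb),\quad m\cdot\gamma(zb)=\pm\gamma(\zeta m\cdot zb).$$
The fourth, $m\cdot\ve r(zb)=m\cdot\ve\tau\gamma(zb)$, reduces to the third by (P4).
\end{proof}

\begin{lemma}\label{indep}
For $X=\R,\C,T$ there is a homogeneous $b\in K_*(X\otimes X)$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}] The map $KK_*(X,B)\to K_*(X\otimes B)$, $f\mapsto(1\otimes f)b$, is bijective.
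\item[{\rm(b)}] For $M=\K(A)$ and the external product, each formula in row $X$, as a function of $m$ or $(m,m')$, is a bijection onto its part of $\K(A\otimes X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X=\R$ take $b=1$. Otherwise, let $u$ and $\partial$ act on the first tensor factor as usual, and write $i$ and $p$ for their actions on the last factor.

We look for $b'\in K_{k+1}(X\otimes X)$ with $\partial b'=1$ and $pb'=1$ in $K_0(X)=\Z$. Since $K_k(X)=0$, exactness gives a solution of the first equation. Let $w\in K_{k+1}(X)$ satisfy $\partial w=2$. Adding $1\times w$ to $b'$ preserves $\partial b'$ and adds $2$ to $pb'$, so we may assume that $pb'$ is $0$ or $1$. If it were $0$, then $b'=ix$ with $\partial x=1\in KO_0$, which is impossible as $\eta^k\neq0$. Put $b=\beta^{-1}b'$. Then
$$tb=1,\qquad pb=\beta^{-1}.$$

(a) The map $h(f)=(1\otimes f)b'$ satisfies $h(y\circ\partial)=uy$ for $y\in K_*(B)$, and $\partial h(f)=\pm f\circ u$. Up to sign, it therefore maps the sequence obtained from \eqref{wood} by $KK_*(-,B)$ to the one obtained by $K_*(-\otimes B)$, with the identity on the terms $K_*(B)$. By the five lemma $h$ is bijective, and so is $\beta^{-1}h$.

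(b) In the real part the formula is $e(m)=t(mb)$. We have $e(ux)=\pm x\cdot tb=\pm ix$ and $pe(m)=\pm t(m\cdot pb)=\pm\partial m$. So $e$ is bijective, again by the five lemma.

Next consider the complex parts, and the self-conjugate part for $X=T$. In these parts $\eta^k$ acts as zero, so $i$ and $p$ form a short exact sequence. The formula reads $my+im'$, with $y=b$ or $\zeta b$. Since $p(my)=\pm m\cdot py$ and $py$ is a unit, it is bijective.

Finally, $\eta$ acts as zero on $KO_*(A\otimes\C)$, so
$$0\to KO_*(A\otimes\C)\xrightarrow{\ve}KT_*(A\otimes\C)\xrightarrow{\tau\beta_T^{-1}}KO_*(A\otimes\C)\to0$$
is exact. The remaining formula is $\gamma(mb)+\ve e(m')$. It is bijective because $\tau\beta_T^{-1}\gamma(mb)=e(\beta_U^{-2}m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cells}]
Let $\pi\colon P_X\to\K(X)$ send the generator to the element $b$ of Lemma~\ref{indep}. The formulas of row $X$ map onto $P_X$, and their composites with $\pi$ are bijective by (b) with $A=\R$. So $\pi$ is an isomorphism. Likewise the formulas map onto $\K(A)\ot P_X$, and their composites with $\alpha(A,X)$ are bijective. So both the formulas and $\alpha(A,X)$ are bijective. Together with (a), this gives (1)--(3) on taking suspensions and sums.

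Each formula is a natural transformation from an exact functor of $M$, namely one or two copies of a part of $M$, to a part of $M\ot P_X$. Both functors preserve colimits. The transformation is bijective for $M=\K(A)$, hence for free $M$ by (1), and hence for all $M$ by taking a presentation. This proves (4).
\end{proof}

\section{Flat Dimension}\label{flat}

In this section we prove the result which replaces Bousfield's theorems. We fix any algebra $A$ and put $M=\K(A)$.

\begin{thm}\label{tor2}
$\Tor_2(M,N)=0$ for every \CRT-module $N$.
\end{thm}

Call $N$ \emph{negligible} if $N^U=0$. Such a module is killed by $2$, because $rc=2$ and $\ve r\zeta+\gamma c\tau=2$. We treat negligible modules first, and then modules with cyclic complex part.

\begin{lemma}\label{negligible}
If $N$ is negligible, then $\Tor_i(M,N)=0$ for all $i\geq1$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the class of modules $N$ with $\Tor_i(M,N)=0$ for all $i\ge1$. It contains $I$ and is closed under shifts, sums, extensions, and kernels of surjections between its members.

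For $k=1,2$, the long exact sequence of \eqref{wood} yields a free resolution
$$\cdots\to I\to\K(X)\to I\xrightarrow{\eta^k}I\to I/\eta^kI\to0,$$
where we omit the shifts. By Proposition~\ref{cells}(3), tensoring its free terms with $M$ gives a portion of the long exact sequence of the triangle $A\to A\to A\otimes X\to A$. Hence $I/\eta^kI\in\mathcal G$. Taking kernels, we find that $\mathcal G$ contains $\eta I/\eta^2I$ and the modules
$$L_O=\eta^2I,\qquad L_T=\ker(\eta\colon\eta I/\eta^2I\to\eta^2I).$$
The coefficient rings show that, up to shifts, $L_O=(\Z_2[\beta_O^{\pm1}],0,0)$ and $L_T=(0,0,\Z_2[\beta_T^{\pm1}])$.

Let $N$ be negligible. Then $\xi$, $\eta_T$, and $\omega$ act as zero, and $\psi_T=1$. Consequently $\beta_T\ve\tau=\ve\tau\beta_T$ and $\tau\ve\tau=\tau\eta_T=0$. So we have a chain of submodules
$$N\supset(\tau N^T,0,N^T)\supset(\tau N^T,0,\ve\tau N^T)\supset(0,0,\ve\tau N^T)\supset0 .$$
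Each successive quotient is concentrated in one part, so $\ve$, $\tau$, and $\eta=\tau\ve$ vanish on it. It is then just a graded vector space over one of the graded fields $\Z_2[\beta_O^{\pm1}]$ and $\Z_2[\beta_T^{\pm1}]$, that is, a sum of shifts of $L_O$ or $L_T$. Hence $N\in\mathcal G$.
\end{proof}

For $n\geq0$, say that $N$ has \emph{type $n$} if $N^U=KU_*x\cong KU_*/n$ for some element $x$ of degree $0$ with $\psi_Ux=x$. The resolutions in the next lemma are modeled on those for the real Cuntz algebras in \cite[Section 5.2]{Boe1}.

\begin{lemma}\label{models}
For each $n\geq0$ there is a module $N_n$ of type $n$ which has a free resolution of length at most one.
\end{lemma}

\begin{proof}
Take $N_0=I$. If $n$ is odd, multiplication by $n$ is injective on $I$, and we take $N_n=I/nI$. If $n>0$ is even, let $N_n$ be the cokernel of
\begin{equation}\label{mu}
\mu\colon P_\C\to Ia_0\oplus Ia_2,\qquad b\mapsto\tfrac n2\,ca_0+\beta_U^{-1}ca_2,
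\end{equation}
where $b$ has degree $0$ and $a_j$ is a real generator of degree $j$. By Section~\ref{free}, $P_\C$ is torsion free and its complex part has $KU_*$-basis $b,\psi_Ub$. This basis maps to $\frac n2ca_0\pm\beta_U^{-1}ca_2$. So $\mu$ is injective on complex parts, and $N_n$ has type $n$ with $x=ca_0$. The kernel of $\mu$ is negligible, hence killed by $2$, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tor2}]
A homomorphism which is bijective on complex parts has negligible kernel and cokernel. By Lemma~\ref{negligible} it induces an isomorphism on $\Tor_2(M,-)$.

Let $G_n$ be the module with one complex generator $g$ of degree $0$ and the relations $\psi_Ug=g$ and $ng=0$. By Lemma~\ref{span}, $G_n^U=KU_*g$. If $N$ has type $n$, the homomorphism $G_n\to N$ with $g\mapsto x$ is therefore bijective on complex parts. This applies to $N_n$ as well, so
$$\Tor_2(M,N)\cong\Tor_2(M,G_n)\cong\Tor_2(M,N_n)=0 .$$

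Now let $N$ be arbitrary. Since $\Tor_2(M,-)$ preserves filtered colimits, there is a maximal submodule $N'\subset N$ on which it vanishes. Suppose that $(N/N')^U$ contains a homogeneous $y\neq0$. Then it contains a homogeneous $x\neq0$ fixed by $\psi_U$: take $y+\psi_Uy$ if this is nonzero, and $\beta_Uy$ otherwise. By Lemma~\ref{span}, the submodule generated by $x$ is a shift of a module of some type $n$. So $\Tor_2(M,-)$ vanishes on its preimage in $N$, contrary to maximality. Thus $N/N'$ is negligible, and $\Tor_2(M,N)=0$.
\end{proof}

\section{The K\"unneth Formula}\label{kunneth}

We begin with the case in which one factor has flat united $K$-theory. The general case then follows from a geometric resolution.

\begin{prop}\label{special}
If $\C\otimes A\in\mathcal N$ and $\K(E)$ is flat, then $\alpha(A,E)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\mathcal A$ be the class of algebras $D$ for which $\alpha(D,E)$ is an isomorphism. By flatness, both $\K(-)\ot\K(E)$ and $\K(-\otimes E)$ turn triangles into long exact sequences. Both preserve countable sums. So $\mathcal A$ is a triangulated subcategory closed under countable sums and direct summands. It contains $\C$ by Proposition~\ref{cells}(3) and symmetry, and so it contains $\C\otimes A$ by (F3).

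By Lemma~\ref{tri}, $\C\otimes A$ is the cone of multiplication by $\eta$ on $A$. By the octahedral axiom, the cones of $\eta^2$ and $\eta^3$ on $A$ are in $\mathcal A$ too. Since $\eta^3=0$, the last of these has $A$ as a direct summand.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose first that $B$ is separable. By Proposition~\ref{cells}(1) and (2), there are an elementary algebra $F$ and a class $f\in KK_0(F,B)$ which is surjective on united $K$-theory. Complete it to a triangle $SB\to E\xrightarrow{j}F\xrightarrow{f}B$. Then
\begin{equation}\label{res}
0\to\K(E)\xrightarrow{j_*}\K(F)\to\K(B)\to0
\end{equation}
is exact. Because free modules are flat, $\Tor$ has a long exact sequence in its first variable, and it gives $\Tor_1(\K(E),N)\cong\Tor_2(\K(B),N)$. This vanishes for all $N$ by Theorem~\ref{tor2}, so $\K(E)$ is flat.

By Propositions~\ref{cells}(3) and \ref{special}, $\alpha$ now identifies the map $\K(A\otimes E)\to\K(A\otimes F)$ with
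$$1\otimes j_*\colon\K(A)\ot\K(E)\to\K(A)\ot\K(F).$$
Tensoring the triangle with $A$ therefore gives an exact sequence
$$0\to\operatorname{coker}(1\otimes j_*)\to\K(A\otimes B)\xrightarrow{\delta}\ker(1\otimes j_*)\to0,$$
where $\delta$ has degree $-1$. By \eqref{res}, the cokernel is $\K(A)\ot\K(B)$ and the kernel is $\Tor_1(\K(A),\K(B))$. The first map is $\alpha(A,B)$ by the naturality of $\alpha$.

The sequence is natural in $A$, since the triangle does not depend on $A$. Let $g\colon B\to B'$ be a homomorphism, and choose $f'\colon F'\to B'$ as above. By Proposition~\ref{cells}(1) and (2), there is $h\in KK_0(F,F')$ with $f'h=gf$. Extend $(h,g)$ to a morphism of triangles. It commutes with the boundary maps. It also gives a morphism of the sequences \eqref{res} over $g_*$, and so induces $\Tor_1(1,g_*)$ on the kernels. Thus $\delta$ is natural in $B$. Taking $g=1$ shows that it is independent of the choices made.

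An arbitrary $B$ is the directed union of its separable C*-subalgebras. All three terms of the sequence commute with this filtered colimit, so we obtain the exact sequence for $B$. It is natural because homomorphisms carry separable subalgebras to separable subalgebras. The assertion about splitting is proved in the next section.
\end{proof}

\section{Application: A Sequence That Does Not Split}\label{example}

The following is a small version of the example of real Cuntz algebras in \cite[Section 5.2]{Boe1}.

Let $A$ be the sevenfold suspension of the mapping cone of the unital inclusion $\R\to M_4(\R)$. Its complexification is separable and of type I, and there is a triangle $\R\xrightarrow{4}\R\to A\to S^{-1}$. Hence $KO_3(A)=\Z_2$ and $KO_5(A)=KU_5(A)=0$.

By Proposition~\ref{cells}, the injection $\mu$ of \eqref{mu} for $n=4$ is induced by a class between elementary algebras. Let $B$ be its cone, so that $\K(B)=N_4$. Since $r(\beta_U)=\tau(\eta_T)=\eta^2$, we have $KO_5(B)=0$ and
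$$KO_4(B)=(\Z\,\xi a_0\oplus\Z_2\,\eta^2a_2)/(2\xi a_0+\eta^2a_2)\cong\Z_4 .$$
The triangle for $A$ then gives $KO_5(A\otimes B)\cong\Z_4$.

On the other hand, by Table~\ref{forms} and right exactness, the real part of $\K(A)\ot N_4$ in degree $5$ is the cokernel of a map $KU_5(A)\to KO_5(A)\oplus KO_3(A)$. This is $\Z_2$. In real degree $5$ the K\"unneth sequence is therefore
$$0\to\Z_2\to\Z_4\to\Z_2\to0,$$
which does not split.

\end{document}
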